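\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
\def\Lip{\mathrm{Lip}}
\def\Nil{\mathrm{Nil}}

\title[The spherical Gowers inverse theorem]{A short proof of the spherical Gowers inverse theorem over finite fields}
\author{Claude}
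\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 11T99}

\begin{document}

\begin{abstract}
The spherical Gowers inverse theorem says that a bounded function with large $U^{s+1}$ norm on a sphere in $\F_p^d$ correlates there with a $p$-periodic nilsequence of degree $s$. Sun proved it by rebuilding the argument of Green, Tao and Ziegler on the sphere, with the help of two companion papers.

We deduce it instead from two results about the integers: the Green--Tao--Ziegler inverse theorem and the Green--Tao counting lemma. The proof also lowers the required dimension from $(2s+14)(15s+438)$ to $4s+5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The inverse theorem on a sphere}
Our aim is to give a short proof of the main theorem of Sun's paper \cite{SunC}, one of the ingredients in his solution of the geometric Ramsey conjecture over finite fields \cite{SunD}. The theorem concerns the following norms. Write $\E$ for the average over a finite set and $\cC$ for complex conjugation. For a function $f$ on an abelian group and a tuple $h=(h_1,\dots,h_k)$, put
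$$\Delta_hf(x):=\prod_{\omega\in\{0,1\}^k}\cC^{|\omega|}f(x+\omega\cdot h),$$
where $|\omega|:=\sum_i\omega_i$ and $\omega\cdot h:=\sum_i\omega_ih_i$.

\begin{defn}[Gowers norms on a subset]
For a non-empty set $\Omega\subseteq\F_p^d$, let $\Box_k(\Omega)$ be the set of \emph{cubes} $(x,h)\in(\F_p^d)^{k+1}$ whose $2^k$ \emph{vertices} $x+\omega\cdot h$ all lie in $\Omega$. Set
$$\|f\|_{U^k(\Omega)}:=\bigl|\E_{(x,h)\in\Box_k(\Omega)}\Delta_hf(x)\bigr|^{1/2^k}.$$
\end{defn}

For $\Omega=\F_p$ these are the norms of Gowers \cite{Gow}, whose inverse theorem is due to Green, Tao and Ziegler \cite{GTZ}. Here $\Omega$ will be the zero set $V(M)$ of a \emph{non-degenerate quadratic form} $M$. As in \cite{SunC}, this means a polynomial of degree two on $\F_p^d$ whose quadratic part has rank $d$. The $U^2$ norm on a sphere was studied by Lyall, Magyar and Parshall \cite{LMP}, and the higher norms by Sun. See also \cite{KZ,Pre} for related questions on varieties of high rank.

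Let $\Nil_p^{s;C,1}(\F_p^d)$ be the class of complex valued $p$-periodic nilsequences with degree at most $s$ and complexity at most $C$, as defined in Section \ref{s:nil}.

\begin{thm}\label{t:main}
Let $s\geq0$, $d\geq4s+5$ and $\epsilon>0$. There are $\delta,C,p_0>0$, depending only on $d$ and $\epsilon$, with the following property. Let $p\geq p_0$ be prime, let $M$ be a non-degenerate quadratic form on $\F_p^d$, and let $f\colon\F_p^d\to\C$ satisfy $|f|\leq1$ and $\|f\|_{U^{s+1}(V(M))}>\epsilon$. Then some $\phi\in\Nil_p^{s;C,1}(\F_p^d)$ satisfies
$$\bigl|\E_{x\in V(M)}f(x)\phi(x)\bigr|>\delta.$$
\end{thm}

The main theorem of \cite{SunC} is the case $d\geq(2s+14)(15s+438)$. Its proof, the only earlier one that we know, adapts each stage of \cite{GTZ} to the sphere. It depends on an equidistribution theory for quadrics \cite{SunA} and on additive combinatorics for modules of polynomials \cite{SunB}. We use no result from these papers.

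\begin{rem}
Apart from textbook facts on box norms, nilpotent groups and Loeb measure, we quote two theorems: the inverse theorem of \cite{GTZ} and the counting lemma of \cite{GTa}. Both are about functions of one integer variable, and they are stated in Appendix \ref{s:A}. Any proof has to quote or reprove something like the first, because Theorem \ref{t:main} applied to functions of one coordinate gives back the inverse theorem on $\F_p$. Our argument uses compactness and gives no explicit values for $\delta$, $C$ and $p_0$.
\end{rem}

\subsection{Outline of the proof}\label{s:outline}
Write $V=V(M)$. The example $f=e^{2\pi iP/p}$, with $P$ a polynomial of degree $s$, shows what stands in the way of a reduction to \cite{GTZ}. The values of $f$ on $V$ determine $P$ only modulo $M$, so there is no canonical extension to which the usual inverse theorem could be applied. We therefore make a crude choice of extension, whose degree is much too large, and repair the degree afterwards.

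\textbf{Step 1: passing to lines.} The function $f$ correlates with its dual function $D$, so it suffices to approximate $D$ in $L^2(V)$ by nilsequences of degree $s$. Each totally isotropic plane gives a partition of almost all of $V$ into lines. We show that $D$ is orthogonal to every function which is $U^{s+1}$-uniform on most of these lines. Lines and planes inside a variety are used in a similar spirit by Kazhdan and Ziegler \cite{KZ} to test for polynomials.

\textbf{Step 2: nilsequences on slices.} If $M=uv+Q(z)-r$, then each slice $v=c\neq0$ of $V$ is a paraboloid, parametrized by the vector $z$. Straight lines in isotropic directions of $z$ are lines of $V$, and these directions span. A concatenation argument and \cite{GTZ} then show that $D$ is close to a nilsequence on most slices. The concatenation lemma is a special case of a theorem of Tao and Ziegler \cite{TZ}. We prove it from an intersection property of $\sigma$-algebras which is familiar from infinitary hypergraph theory; compare \cite{Aus,ES}.

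\textbf{Step 3: gluing the slices.} We restrict to a family of cubes in which every vertex other than the base point $x$ is a quadratic polynomial in $x$ and stays in one slice. This shows that $D$ is close to a single nilsequence on $V$, of large degree.

\textbf{Step 4: lowering the degree.} We represent this nilsequence, on $V$ only, using a smallest possible filtered nilmanifold. Minimality forces its polynomial sequence to be irrational on most lines of a suitable partition. By the counting lemma its part of degree above $s$ is uniform on those lines, and by Step 1 this part can be discarded. The way we shrink the filtration comes from Green and Tao \cite{GTa} and Candela and Sisask \cite{CS}. The ideas of asking for periodicity only on the sphere, and of expanding polynomials in powers of $M/p$, come from Sun \cite{SunA}. Full periodicity is restored by a construction of Manners \cite{Man}.

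Among other works, the closest in method is the recent paper of Magyar and Sun \cite{MS} on configurations in $\R^d$. They also bound a geometric cube average by a Gowers norm of higher order, and then factorize polynomial sequences. They use that average as a substitute for the spherical Gowers norm.

\textbf{Organization of the paper.} Section \ref{s:nil} recalls what we need about nilsequences. Sections \ref{s:pre}--\ref{s:low} carry out Steps 1--4 in order. Appendix \ref{s:A} states the two quoted theorems, and Appendix \ref{s:B} proves the periodization result.

\subsection{Definitions and notation}

\begin{conv}
The case $s=0$ holds with $\phi=1$. From now on $s\geq1$, $k:=s+1$, $d\geq4k+1$, and $p$ is a large prime. After a translation, which is harmless by Lemma \ref{l:subst}, the sphere is
$$V=\{x\in\F_p^d\colon Q(x)=r\},\qquad Q(x)=B(x,x),$$
where $B$ is a non-degenerate symmetric bilinear form and $r\in\F_p$ may be zero.
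\end{conv}

\begin{itemize}
\item Reduction modulo $p$ is denoted by $\iota$.
\item Orthogonality in $\F_p^d$ refers to $B$. The \emph{rank} of a subspace is the rank of the restriction of $B$. A vector $a$ is \emph{isotropic} if $Q(a)=0$.
\item A \emph{hyperbolic pair} is a pair $a,a'$ with $Q(ua+va')=uv$ for all $u,v\in\F_p$. A non-degenerate space of dimension at least $3$ contains non-zero isotropic vectors, and each of them belongs to a hyperbolic pair.
\item Let $H_1,\dots,H_m$ be subgroups of a finite abelian group acting on a finite set $X$, with the action written additively. The \emph{box norm} of $b\colon X\to\C$ is given by
$$\|b\|_{H_1,\dots,H_m}^{2^m}:=\E_{x\in X}\E_{h\in H_1\times\dots\times H_m}\Delta_hb(x).$$
We write $\|b\|_{H;m}$ when all the $H_i$ equal $H$.
\end{itemize}

The following consequences of the Cauchy--Schwarz inequality are standard; see \cite[Appendix B]{GTl} and \cite{TZ}.
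\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The box norm is a translation invariant seminorm. It does not decrease when the $H_i$ are replaced by subgroups.
\item\label{B2} We have $|\E_{x,h}\prod_\omega\cC^{|\omega|}b_\omega(x+\omega\cdot h)|\leq\prod_\omega\|b_\omega\|_{H_1,\dots,H_m}$. Extending functions by zero gives the same inequality for $\Box_k(V)$ and $U^k(V)$.
\item\label{B3} If $|\beta_i|\leq1$ and $\beta_i$ is $H_i$-invariant for each $i$, then $|\E\, b\beta_1\cdots\beta_m|\leq\|b\|_{H_1,\dots,H_m}$.
\end{enumerate}

\section{Background on nilsequences}\label{s:nil}

\subsection{Nilmanifolds and polynomial sequences}
A \emph{filtered nilmanifold} $G/\Gamma$ of degree at most $m$ consists of a connected, simply connected nilpotent Lie group $G$, a discrete subgroup $\Gamma$, and closed connected subgroups
$$G=G_0=G_1\supseteq G_2\supseteq\dots\supseteq G_{m+1}=\{1\}$$
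such that $[G_i,G_j]\subseteq G_{i+j}$ and $\Gamma\cap G_i$ is cocompact in $G_i$. We put $G_i=\{1\}$ for all $i>m$ and write $\fg_i$ for the Lie algebra of $G_i$. Each filtered nilmanifold is equipped with a Mal'cev basis and the metric that it induces. The Lipschitz norm of a function is its supremum plus its Lipschitz constant.

A map $g\colon\Z^n\to G$ is a \emph{polynomial sequence} if all its $i$-fold derivatives take values in $G_i$, where $\partial_hg(x):=g(x+h)g(x)^{-1}$. Equivalently,
\begin{equation}\label{e:log}
\log g=P_0+P_1+\dots+P_m,
\end{equation}
where $P_i$ is a homogeneous polynomial of degree $i$ with coefficients in $\fg_i$. Polynomial sequences form a group under pointwise multiplication. For $n=1$, each has a unique expansion $g(t)=\prod_{i=0}^mg_i^{\binom ti}$ with \emph{Taylor coefficients} $g_i\in G_i$. See \cite[Section 6]{GTo} and \cite[Appendix B]{GTZ}; the form \eqref{e:log} follows from the Taylor expansion and the Baker--Campbell--Hausdorff formula.

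\begin{defn}[Periodic nilsequences]
A polynomial sequence $g$ is \emph{$p$-periodic} if $g(x)\Gamma$ depends only on $\iota(x)$. In that case, for a Lipschitz function $F\colon G/\Gamma\to\C$, we call $\iota(x)\mapsto F(g(x)\Gamma)$ a \emph{$p$-periodic nilsequence} on $\F_p^n$. Its degree is that of $G/\Gamma$. Its \emph{complexity} is at most $C$ if $\dim G$, the heights of the structure constants of the Mal'cev basis, and $\|F\|_{\Lip}$ are all at most $C$.
\end{defn}

Sums and products of $p$-periodic nilsequences are $p$-periodic nilsequences on the product nilmanifold. They also behave well under substitution.

\begin{lem}\label{l:subst}
Let $\phi$ be a $p$-periodic nilsequence on $\F_p^n$ of degree at most $m$, and let $\Psi\colon\F_p^{n'}\to\F_p^n$ be a polynomial map of degree at most $q\geq 1$. Then $\phi\circ\Psi$ is a $p$-periodic nilsequence of degree at most $qm$, with the same $G$, $\Gamma$ and $F$, and with the filtration $(G_{\lceil i/q\rceil})_{i\geq0}$.
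\end{lem}
\begin{proof}
Lift $\Psi$ to a map with integer coefficients and degree at most $q$. The lift respects congruences modulo $p$, and $P_i\circ\Psi$ has degree at most $qi$ in \eqref{e:log}.
\end{proof}

\subsection{Level characters}

\begin{defn}
For $i\geq1$, a \emph{character of level $i$} is a continuous homomorphism $\xi\colon G_i\to\R$ which vanishes on $G_{i+1}$ and on $[G_j,G_{i-j}]$ for $0\leq j\leq i$, and which takes integer values on $\Gamma\cap G_i$. We also write $\xi$ for the corresponding linear form on $\fg_i$. For $g$ as in \eqref{e:log}, put $T_\xi g:=\xi\circ P_i$. This is a real homogeneous polynomial of degree $i$.
\end{defn}

\begin{lem}\label{l:top}
Let $\xi$ be a character of level $i$, and let $g,g'\colon\Z^n\to G$ be polynomial sequences.
\begin{enumerate}[(i)]
\item $T_\xi(gg')=T_\xi g+T_\xi g'$.
\item For $x,h\in\Z^n$, the $i$-th Taylor coefficient $g_i$ of $t\mapsto g(x+th)$ satisfies $\xi(g_i)=i!\,T_\xi g(h)$.
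\end{enumerate}
\end{lem}
\begin{proof}
By the Baker--Campbell--Hausdorff formula, the degree $i$ part of $\log(gg')-\log g-\log g'$ has coefficients in $\sum_j[\fg_j,\fg_{i-j}]$. This proves (i). For (ii), apply $T_\xi$ to $g(x+th)=\prod_jg_j^{\binom tj}$. Since $\xi$ vanishes on $\fg_{i+1}$, the left side gives $t^iT_\xi g(h)$. By (i), the right side gives $t^i\xi(g_i)/i!$.
\end{proof}

\section{Preliminary reductions}\label{s:pre}

This section carries out Step 1 of Section \ref{s:outline}.

\subsection{Counting cubes}

\begin{lem}\label{l:count}
Let $W\subseteq\F_p^d$ be a subspace of rank at least $2n+1$, and let $\lambda_{ij}=\lambda_{ji}$ be affine functions on $W^n$. The number of $h\in W^n$ with $B(h_i,h_j)=\lambda_{ij}(h)$ for all $1\leq i,j\leq n$ is
$$(1+O_n(p^{-1/2}))\,|W|^n\,p^{-n(n+1)/2}.$$
\end{lem}
\begin{proof}
The proportion of solutions is
$$p^{-n(n+1)/2}\sum_\Theta\E_{h\in W^n}\exp\Bigl(\frac{2\pi\sqrt{-1}}{p}\sum_{i,j}\Theta_{ij}\bigl(B(h_i,h_j)-\lambda_{ij}(h)\bigr)\Bigr),$$
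where $\Theta$ runs over the symmetric $n\times n$ matrices over $\F_p$. The term $\Theta=0$ is the main term. If $\Theta$ has rank $l\geq1$, then the quadratic part $\Theta\otimes B$ of the phase has rank at least $l(2n+1)$. The average is then a Gauss sum of size at most $p^{-ln-l/2}$. Diagonalizing $\Theta$ shows that there are at most $(2p^n)^l$ such matrices.
\end{proof}

Taking $n=1$, we see that $|V|=(1+o(1))p^{d-1}$ and that a linear hyperplane contains $O(|V|/p)$ points of $V$. Next, for $x\in V$ we have $(x,h)\in\Box_k(V)$ if and only if
\begin{equation}\label{e:cube}
Q(h_i)=-2B(x,h_i)\ \text{ for all }i,\qquad B(h_i,h_j)=0\ \text{ for all }i\neq j.
\end{equation}
So if $W$ has rank at least $2k+1$, then uniformly in $x\in V$,
\begin{equation}\label{e:fibre}
\#\{h\in W^k\colon(x,h)\in\Box_k(V)\}=(1+o(1))\,|W|^kp^{-k(k+1)/2}.
\end{equation}

\begin{lem}[Restricting the edges]\label{l:edges}
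Let $H_1,\dots,H_k$ be subspaces of $\F_p^d$, let $\Omega\subseteq V$, and let $\Sigma$ be the set of $(x,h)\in\Box_k(\Omega)$ with $h_i\in H_i$ for all $i$. Suppose that
$$|\Sigma|=(1+o(1))\,|V|\,|H_1|\cdots|H_k|\,p^{-k(k+1)/2}.$$
Then every $b$ supported on $\Omega$ satisfies $\|b\|_{U^k(V)}^{2^k}\leq(1+o(1))\,\E_{(x,h)\in\Sigma}\Delta_hb(x)$.
\end{lem}
\begin{proof}
Applying \ref{B1} in $\F_p^d$ gives
$$\sum_{(x,h)\in\Box_k(V)}\Delta_hb(x)\leq\frac{p^{kd}}{|H_1|\cdots|H_k|}\sum_{(x,h)\in\Sigma}\Delta_hb(x).$$
Divide by $|\Box_k(V)|$, which is $(1+o(1))|V|p^{kd-k(k+1)/2}$ by \eqref{e:fibre}.
\end{proof}

\subsection{Passing to a limit}\label{s:limit}
Suppose that Theorem \ref{t:main} fails for some $d$, $s$ and $\epsilon$. (There are finitely many $s$ for each $d$, so dependence on $s$ is immaterial.) Then there is an increasing sequence of primes, with a sphere $V$ and a function $f$ for each, such that $|f|\leq1$, $\|f\|_{U^k(V)}>\epsilon$, and at the $j$-th prime $f$ has correlation at most $1/j$ with every member of $\Nil_p^{s;j,1}(\F_p^d)$.

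\begin{conv}
Fix a non-principal ultrafilter on this sequence of primes. Until the end of Section \ref{s:low}, the expressions $\lim$, $o(1)$ and ``for most $p$'' refer to it. Every object may depend on $p$ unless it is called \emph{fixed}, and \emph{bounded} means bounded by a fixed constant.
\end{conv}

For bounded functions on a finite set $X$, put $\langle b,b'\rangle:=\lim\E_Xb\overline{b'}$ and $\|b\|_2^2:=\langle b,b\rangle$. Modulo functions of norm zero, these functions form $L^\infty$ of a probability space, the Loeb space of $X$; see for example \cite{ES}. Deleting $o(|X|)$ points does not change this space. A \emph{factor} is the $L^2$ closure of an algebra of bounded functions which contains $1$ and is closed under conjugation. The orthogonal projection onto a factor $\cA$ is a conditional expectation. Hence the \emph{residual} $b:=\theta-\E(\theta|\cA)$ of a bounded function $\theta$ is again bounded. It satisfies
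$$b\perp\cA\qquad\text{and}\qquad\langle b,\theta\rangle=\|b\|_2^2.$$
To prove that $\theta\in\cA$, it is therefore enough to prove that $\langle b,\theta\rangle=0$.

Let $\cN$ be the algebra of restrictions to $V$ of $p$-periodic nilsequences on $\F_p^d$ with a fixed filtered nilmanifold and bounded Lipschitz norm. Let $\cN_s\subseteq\cN$ consist of those for which the degree is at most $s$. Each member of $\cN_s$ has bounded complexity, so
\begin{equation}\label{e:perp}
f\perp\cN_s.
\end{equation}
The \emph{dual function} of $f$ is
$$D(x):=\frac{|V|}{|\Box_k(V)|}\sum_{h\colon(x,h)\in\Box_k(V)}\ \prod_{\omega\neq0}\cC^{|\omega|+1}f(x+\omega\cdot h),\qquad x\in V.$$
It is bounded by \eqref{e:fibre}. By its definition and \ref{B2},
\begin{equation}\label{e:dual}
\langle f,D\rangle\geq\epsilon^{2^k},\qquad|\langle b,D\rangle|\leq\lim\|b\|_{U^k(V)}\ \text{ for all bounded }b.
\end{equation}
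We will reach a contradiction by showing that $D$ lies in the closure $\overline{\cN_s}$.

\subsection{Lines in the sphere}\label{s:lines}
Let $a,e\in\F_p^d$ be linearly independent, isotropic and orthogonal to each other. Put $V_a:=\{x\in V\colon B(a,x)\neq0\}$, which omits $o(|V|)$ points of $V$. For $x\in V_a$, define
$$w(x):=e-\frac{B(e,x)}{B(a,x)}\,a,\qquad\ell(x):=x+\F_p\,w(x).$$
The non-zero vector $w(x)$ is orthogonal to $a$, $e$, $x$ and itself. Hence $\ell(x)\subseteq V_a$ and $w$ is constant on $\ell(x)$. So the lines $\ell(x)$ partition $V_a$. Note that $U^k(\ell(x))$ is the usual Gowers norm on a copy of $\F_p$.

\begin{prop}\label{p:lines}
For every such $a,e$ and every $b\colon V\to\C$ with $|b|\leq1$,
$$|\langle b,D\rangle|^{2^k}\leq\lim\E_{x\in V_a}\|b\|_{U^k(\ell(x))}.$$
\end{prop}
\begin{proof}
We may assume that $b$ is supported on $V_a$. The subspace $W:=\{a,e\}^\perp$ has rank $d-4\geq2k+1$. Let $\Sigma$ be the set of $(x,h)\in\Box_k(V)$ with $x\in V_a$ and $h\in W^k$. All vertices of such a cube lie in $V_a$ and have the same vector $w=w(x)\in W$. By \eqref{e:dual}, \eqref{e:fibre} and Lemma \ref{l:edges},
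$$|\langle b,D\rangle|^{2^k}\leq\lim\E_{(x,h)\in\Sigma}\Delta_hb(x).$$
For $(t_0,t)\in\F_p\times\F_p^k$, the substitution $x\mapsto x+t_0w$, $h_i\mapsto h_i+t_iw$ moves each vertex along its own line, and so permutes $\Sigma$. The last average therefore equals
$$\E_{(x,h)\in\Sigma}\E_{t_0,t}\prod_\omega\cC^{|\omega|}b\bigl(x+\omega\cdot h+(t_0+\omega\cdot t)w\bigr).$$
By \ref{B2} on $\F_p$, the inner average has modulus at most $\|b\|_{U^k(\ell(x))}$. By \eqref{e:fibre}, the point $x$ is asymptotically uniform on $V_a$.
\end{proof}

\section{A concatenation argument}\label{s:conc}

We now carry out Step 2. The first two lemmas do not involve the sphere.

Let $S$ be a fixed finite set, let $X_0$ be a finite set, and write points of $Y:=X_0\times\F_p^S$ as $(c,y)$. For $J\subseteq S$, a \emph{$J$-function} is a bounded function on $Y$ which depends only on $c$ and $y_J:=(y_j)_{j\in J}$. A \emph{downset} is a non-empty family $\cJ$ of subsets of $S$ which is closed under taking subsets. A \emph{$\cJ$-product} is a product of $J$-functions with $J\in\cJ$. The closed linear span of the $\cJ$-products is a factor, which we denote by $\cH(\cJ)$.

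\begin{lem}\label{l:inter}
Let $\cI_1,\dots,\cI_t$ be downsets with intersection $\cI$. A bounded function which lies in every $\cH(\cI_j)$ lies in $\cH(\cI)$.
\end{lem}
\begin{proof}
Its residual $b$ with respect to $\cH(\cI)$ also lies in every $\cH(\cI_j)$. Suppose that $\|b\|_2>0$. Choose a minimal downset $\cJ\supseteq\cI$ with $b\not\perp\cH(\cJ)$. One exists because the family of all subsets qualifies, and $\cJ\neq\cI$. Let $J$ be maximal in $\cJ\setminus\cI$, and choose $j$ with $J\notin\cI_j$. Then $\cJ':=\cJ\setminus\{J\}$ is a downset containing $\cI$, and no member of $\cJ'$ or of $\cI_j$ contains $J$.

We have $\langle b,\beta\Pi\rangle\neq0$ for some $J$-function $\beta$ and some $\cJ'$-product $\Pi$. By the Cauchy--Schwarz inequality,
$$0<\lim\E_{c,y_J}\bigl|\E_{y_{S\setminus J}}b\overline\Pi\bigr|^2=\lim\E_{y'\in\F_p^{S\setminus J}}\E_{c,y}\,(b\overline\Pi)(c,y)\,(\overline b\Pi)(c,y_J,y').$$
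Since $b\in\cH(\cI_j)$, the last expression stays non-zero when the second copy of $b$ is replaced by a suitable $\cI_j$-product $\Pi'$. For each $p$, choose $y'$ to maximize the modulus of the inner average. Each factor of $(\overline{\Pi'}\Pi)(c,y_J,y')$ is then a $J'$-function for some $J'\subsetneq J$. So $b$ is not orthogonal to $\cH(\cJ')$, contrary to the minimality of $\cJ$.
\end{proof}

\begin{lem}[Concatenation]\label{l:conc}
Let $Z$ be a vector space over $\F_p$ with a basis $e_1,\dots,e_n$, where $n\geq1$ is fixed, and let $Z$ act on $X:=X_0\times Z$ by translation. Put $m:=ns+1$. Suppose that a bounded function $\theta$ on $X$ is orthogonal to every bounded $b$ for which $\|b\|_{\F_pe_j;k}=o(1)$ for some $j$. Then $\theta$ is orthogonal to every bounded $b$ with $\|b\|_{Z;m}=o(1)$.
\end{lem}
\begin{proof}
Let $S$ be the set of positions in an $n\times m$ matrix, and define $\pi\colon Y\to X$ by $\pi(c,y):=(c,\sum_{j,l}y_{jl}e_j)$. Call $K\subseteq S$ a \emph{block} if it consists of $k$ positions in one row. Let $\cI_K$ be the downset of sets which do not contain $K$.

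We claim that $\theta\circ\pi\in\cH(\cI_K)$ for every block $K$. Let $\beta$ be the residual, and let $\|\cdot\|_K$ be the box norm on $Y$ along the $k$ coordinate axes in $K$. In the average defining $\|\beta\|_K^{2^k}$, take the new values $y'_K$ of the coordinates in $K$ as variables, in place of the increments. For each $y'_K$, the $2^k-1$ factors other than $\beta(c,y)$ form an $\cI_K$-product. Choosing the worst $y'_K$ for each $p$ shows that $\|\beta\|_K=o(1)$.

Let $\beta'\colon X\to\C$ be the average of $\beta$ over the fibres of $\pi$. Then $\beta'\circ\pi$ is an average of translates of $\beta$. If $K$ lies in row $j$, then \ref{B1} gives
$$\|\beta'\|_{\F_pe_j;k}=\|\beta'\circ\pi\|_K\leq\|\beta\|_K=o(1).$$
So $\langle\beta,\theta\circ\pi\rangle=\langle\beta',\theta\rangle=0$, and the claim follows.

By Lemma \ref{l:inter}, $\theta\circ\pi\in\cH(\cI)$, where $\cI$ consists of the sets that contain no block. Such a set has at most $ns<m$ elements, so it misses some column. Thus an $\cI$-product is a product of $m$ bounded functions, of which the $l$-th does not depend on column $l$. The box norm of $b\circ\pi$ along the $m$ columns is $\|b\|_{Z;m}$. If this is $o(1)$, then $b\circ\pi\perp\cH(\cI)$ by \ref{B3}, and so $\langle b,\theta\rangle=0$.
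\end{proof}

We return to the sphere. For a non-zero isotropic vector $a$, the \emph{$a$-slices} are the sets $\{x\in V\colon B(a,x)=c\}$ with $c\in\F_p$. Let $\cN[a]$ be the algebra of functions on $V$ which agree on each $a$-slice with a $p$-periodic nilsequence on $\F_p^d$. Here one fixed filtered nilmanifold and one fixed Lipschitz bound must serve for all slices, but $g$ and $F$ may vary with the slice. Clearly $\cN\subseteq\cN[a]$.

\begin{prop}\label{p:slice}
We have $D\in\overline{\cN[a]}$ for every non-zero isotropic vector $a$.
\end{prop}
\begin{proof}
Extend $a$ to a hyperbolic pair $a,a'$, and let $Z:=\{a,a'\}^\perp$. For $x=ua+va'+z$ with $z\in Z$, we have $Q(x)=uv+Q(z)$ and $v=2B(a,x)$. So $x\mapsto(v,z)$ identifies $V_a$ with $\F_p^\times\times Z$.

By Lemma \ref{l:count}, $Z$ has $(1+o(1))|Z|/p$ isotropic vectors, and a hyperplane of $Z$ contains only $O(|Z|/p^2)$ of them. So $Z$ has a basis of isotropic vectors $e_1,\dots,e_{d-2}$. The lines $\ell(x)$ attached to the pair $a,e_j$ are exactly the orbits of $\F_pe_j$ on $\F_p^\times\times Z$. By Proposition \ref{p:lines}, the function $D$ therefore satisfies the hypothesis of Lemma \ref{l:conc}, with $m=(d-2)s+1$.

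Let $b$ be the residual of $D$ with respect to $\overline{\cN[a]}$. Suppose that
$$\|b\|_{Z;m}^{2^m}=\E_{v\neq0}\|b(v,\cdot)\|_{U^m(Z)}^{2^m}$$
is not $o(1)$. Then, for a fixed $\eta>0$, we have $\|b(v,\cdot)\|_{U^m(Z)}\geq\eta$ for a proportion at least $\eta$ of the values of $v$. On each of these slices, let $\psi$ be the nilsequence in $z$ provided by Corollary \ref{c:flat}. On the other slices let $\psi=0$. Then $\psi\in\cN[a]$ by Lemma \ref{l:subst}, and $\langle b,\psi\rangle>0$, which is impossible. So $\|b\|_{Z;m}=o(1)$, and Lemma \ref{l:conc} gives $\langle b,D\rangle=0$.
\end{proof}

\section{The construction of a nilsequence of large degree}\label{s:glue}

Step 3 uses Proposition \ref{p:slice} for $k$ different families of slices.

\begin{prop}\label{p:weak}
We have $D\in\overline\cN$.
\end{prop}
\begin{proof}
Choose hyperbolic pairs $a_i,a_i'$, for $1\leq i\leq k$, which span mutually orthogonal planes. Let $Z$ be the orthogonal complement of these planes; it has rank $d-2k\geq2k+1$. In the coordinates $x=\sum_i(u_ia_i+v_ia_i')+z$ with $z\in Z$, we have
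$$Q(x)=u_1v_1+\dots+u_kv_k+Q(z).$$
The set $\Omega:=\{x\in V\colon v_1\cdots v_k\neq0\}$ omits $o(|V|)$ points of $V$.

Let $b$ be the residual of $D$ with respect to $\overline\cN$. We may assume that $b$ is supported on $\Omega$. By Proposition \ref{p:slice}, $b\in\overline{\cN[a_i]}$ for every $i$. By \eqref{e:dual}, it is enough to show that $\|b\|_{U^k(V)}=o(1)$.

Put $H_i:=\F_pa_i+\F_pa_i'+Z$, and let $\Sigma$ be the set of $(x,h)\in\Box_k(\Omega)$ with $h_i\in H_i$ for all $i$. For such a cube, let $z_i$ be the $Z$-component of $h_i$, and let $(u_i',c_i)$ be the $(u_i,v_i)$-coordinates of $x+h_i$. Then $c_i\neq0$, and the conditions \eqref{e:cube} become
\begin{equation}\label{e:param}
u_i'=\frac{u_iv_i+Q(z)-Q(z+z_i)}{c_i},\qquad B(z_i,z_j)=0\ \text{ for }i\neq j.
\end{equation}
Thus $\Sigma$ is in bijection with $\Omega\times\Sigma_0$, where $\Sigma_0$ is the set of parameters $\sigma=(c_i,z_i)_{i\leq k}$ in which the $c_i$ are non-zero and the $z_i\in Z$ are pairwise orthogonal. Summing Lemma \ref{l:count} over the possible values of the $Q(z_i)$ gives
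$$|\Sigma_0|=(1+o(1))\,p^{2k}|Z|^kp^{-k(k+1)/2}.$$
Since $|H_i|=p^2|Z|$, Lemma \ref{l:edges} applies. If $\|b\|_{U^k(V)}$ is not $o(1)$, we conclude that
\begin{equation}\label{e:pos}
\lim\E_{(x,h)\in\Sigma}\ b(x)\prod_{\omega\neq0}\cC^{|\omega|}b(x+\omega\cdot h)\neq0.
\end{equation}

The base point of a random cube in $\Sigma$ is uniform on $\Omega$. So is every other vertex, because $\Sigma$ is invariant under the reflections $(x,h_i)\mapsto(x+h_i,-h_i)$. For each $\omega\neq0$, choose $i(\omega)$ with $\omega_{i(\omega)}=1$. One vertex at a time, we may replace the copy of $b$ at $\omega$ in \eqref{e:pos} by a sufficiently close $L^2$ approximation $\psi_\omega\in\cN[a_{i(\omega)}]$, keeping the limit non-zero. Then, choosing the best $\sigma\in\Sigma_0$ for each $p$, we obtain
$$\lim\E_{x\in\Omega}\ b(x)\prod_{\omega\neq0}\cC^{|\omega|}\psi_\omega(\Psi_\omega(x))\neq0,$$
where $\Psi_\omega(x)$ is the vertex $\omega$ of the cube corresponding to $(x,\sigma)$.

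By \eqref{e:param}, $\Psi_\omega$ is a polynomial map of degree at most $2$. It sends $\Omega$ into the single $a_i$-slice $v_i=c_i$, where $i=i(\omega)$. By Lemma \ref{l:subst}, each $\psi_\omega\circ\Psi_\omega$ agrees on $\Omega$ with a member of $\cN$. This contradicts $b\perp\cN$.
\end{proof}

\section{The degree lowering argument}\label{s:low}

It remains to pass from $\cN$ to $\cN_s$. Step 4 is the following statement.

\begin{prop}\label{p:low}
Every $\phi\in\cN$ can be written as $\phi_1+\phi_2$, where $\phi_1\in\cN_s$ and $\langle\phi_2,\phi_1\rangle=\langle\phi_2,D\rangle=0$.
\end{prop}

\subsection{Minimal models}
Choose linear coordinates in which $Q(x)=x_1x_2+Q'(x_3,\dots,x_d)$, and choose $x_*\in V$. Lift the coefficients of $Q'$ to integers, to obtain a quadratic form $\tilde Q(n)=n_1n_2+\tilde Q'(n_3,\dots,n_d)$. Let $\tilde M$ be the sum of $\tilde Q$ and an integer lift of the linear form $2B(x_*,\cdot)$. Then $\tilde M(0)=0$, and
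$$\tilde V:=\{n\in\Z^d\colon x_*+\iota(n)\in V\}=\{n\in\Z^d\colon\tilde M(n)/p\in\Z\}.$$

\begin{defn}[Models]
A \emph{model} of $\phi$ consists of a fixed filtered nilmanifold $G/\Gamma$, a function $F$ on it with bounded Lipschitz norm, and a polynomial sequence $g\colon\Z^d\to G$ with $g(0)=1$, such that the following holds for most $p$. For $n\in\tilde V$, the point $g(n)\Gamma$ depends only on $\iota(n)$, and $\phi(x_*+\iota(n))=F(g(n)\Gamma)$.
\end{defn}

Every $\phi\in\cN$ has a model. Only the condition $g(0)=1$ needs comment. Write $g(0)=\kappa\gamma$ with $\gamma\in\Gamma$ and $\kappa$ in a fixed compact set, and replace $g$ and $F$ by $\kappa^{-1}g\gamma^{-1}$ and $F(\kappa\,\cdot)$. From now on we take a model which minimizes $\sum_{i\geq1}\dim G_i$.

Let $\xi$ be a character of level $i$. Since $g(p\Z^d)\subseteq\Gamma$, the coefficients of $\log g$ lie in the rational span of $\log\Gamma$, so $T_\xi g$ has rational coefficients. Call a polynomial \emph{reduced} if none of its monomials is divisible by the product of the first two variables. Substituting $n_1n_2=\tilde Q-\tilde Q'$ repeatedly, we can write
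\begin{equation}\label{e:expand}
T_\xi g=\sum_{0\leq j\leq i/2}(\tilde Q/p)^jR_{\xi,j},
\end{equation}
where $R_{\xi,j}$ is reduced, is homogeneous of degree $i-2j$, and has rational coefficients. A rational number or polynomial is \emph{$p$-integral} if its denominators are prime to $p$.

\begin{lem}\label{l:min}
Let $\xi$ be a fixed non-zero character of level $i$. For most $p$, some $R_{\xi,j}$ is not $p$-integral.
\end{lem}
\begin{proof}
Suppose that they are all $p$-integral for most $p$. Fix $\gamma\in\Gamma\cap G_i$ for which the integer $c:=\xi(\gamma)$ is non-zero. For most $p$, there is an integer $q\equiv1\pmod p$ such that every $qR_{\xi,j}/c$ has integer coefficients. Put
$$P:=\frac{q^i}{c}\sum_j(\tilde M/p)^jR_{\xi,j},\qquad g'(n):=g(qn)\,\gamma^{-P(n)}.$$
The polynomial $P$ has degree at most $i$, vanishes at $0$, and takes integer values on $\tilde V$. So $g'$ is a polynomial sequence with $g'(0)=1$, and for $n\in\tilde V$ we have
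$$g'(n)\Gamma=g(qn)\Gamma=g(n)\Gamma.$$
The degree $i$ part of $P$ is $q^iT_\xi g/c$. By Lemma \ref{l:top}(i), $T_\xi g'=0$.

Now replace $G_i$ by the connected rational subgroup $\ker\xi$. If $i=1$, also replace $G$ by $\ker\xi$ and $\Gamma$ by $\Gamma\cap\ker\xi$, and restrict $F$. By the definition of a level character, the result is a filtered nilmanifold. By \eqref{e:log}, $g'$ is a polynomial sequence for it. This model contradicts minimality.
\end{proof}

\begin{lem}[Irrationality on lines]\label{l:irr}
Let $\Xi$ be a fixed finite set of non-zero level characters. For most $p$ there are $a,e$ as in Section \ref{s:lines} with the following property. For all but $O(|V|/p)$ points $x\in V_a$, the vector $w(x)$ has a lift $h\in\Z^d$ such that none of the numbers $T_\xi g(h)$, $\xi\in\Xi$, is $p$-integral.
\end{lem}
\begin{proof}
For $\xi\in\Xi$, let $\nu=\nu(\xi)$ be the least integer such that every $p^\nu R_{\xi,j}$ is $p$-integral. By Lemma \ref{l:min}, $\nu\geq1$. Some $p^\nu R_{\xi,j}$ is non-zero modulo $p$. Call its reduction $R_\xi$, and put $R:=\prod_{\xi\in\Xi}R_\xi$.

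We first choose $e$ and $a$. Since $R_\xi$ is reduced, it has the form $\sum_{l\geq0}A_lx_2^l+\sum_{l\geq1}A_{-l}x_1^l$ with $A_l\in\F_p[x_3,\dots,x_d]$. The substitution $x_1=-Q'/x_2$ turns this into
$$\sum_{l\geq0}A_lx_2^l+\sum_{l\geq1}A_{-l}(-Q')^lx_2^{-l},$$
a non-zero Laurent polynomial of bounded degree. As $p$ is large, the product of these Laurent polynomials is non-zero at some point with $x_2\neq0$. This gives a non-zero isotropic vector $e$ with $R(e)\neq0$. By Lemma \ref{l:count}, there is an isotropic vector $a\in e^\perp\setminus\F_pe$. The polynomial $\tau\mapsto R(e-\tau a)$ is non-zero, so it has $O(1)$ roots. Hence $R(w(x))\neq0$ unless $x$ lies on one of $O(1)$ hyperplanes $B(e-\tau a,x)=0$.

Now suppose that $w=w(x)$ satisfies $R(w)\neq0$. For every lift $h$ of $w$, the number $\mu:=\tilde Q(h)/p$ is an integer. Replacing $h$ by $h+py$ changes $\iota(\mu)$ by $2B(w,\iota(y))$, so we can give $\iota(\mu)$ any value we like. By \eqref{e:expand},
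$$p^\nu T_\xi g(h)\equiv\sum_j\mu^j\,(p^\nu R_{\xi,j})(w)\pmod p.$$
For each $\xi\in\Xi$, the right side is a non-zero polynomial in $\mu$ of bounded degree. Choose $\mu$ to avoid the roots of all these polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
We may assume that $|F|\leq1/2$. Define
$$F_1(y\Gamma):=\int_{G_k/(\Gamma\cap G_k)}F(yu\Gamma)\,du,\qquad F_2:=F-F_1,$$
using the Haar probability measure. Thus $F_1$ is the mean of $F$ on the $G_k$-orbit of $y\Gamma$. As $y$ and $u$ may be taken from fixed compact sets, $F_1$ and $F_2$ have bounded Lipschitz norms. For $n\in\tilde V$ and $j=1,2$, put $\phi_j(x_*+\iota(n)):=F_j(g(n)\Gamma)$.

The function $F_1$ descends to the nilmanifold $G/G_k\Gamma$, which has degree at most $s$. Apply Proposition \ref{p:per} on this nilmanifold, with a function $\rho$ whose integer translates sum to $1$. For $n\in\tilde V$, the values $F_1(g(n+py)\Gamma)$ do not depend on $y\in\Z^d$. So the resulting $p$-periodic nilsequence equals $\phi_1(x_*+\iota(n))$ at $\iota(n)$. Hence $\phi_1\in\cN_s$.

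Both $F_2$ and $F_2\overline{F_1}$ have mean zero on every $G_k$-orbit. Fix $\eta>0$, take $\Xi$ from Corollary \ref{c:unif}, and take $a,e$ from Lemma \ref{l:irr}. Let $x$ and $h$ be as in that lemma, and let $n$ be a lift of $x-x_*$. The points $n+th$, $t\in\Z$, lie in $\tilde V$ and parametrize $\ell(x)$. So the sequence $t\mapsto g(n+th)$ is $p$-periodic. By Lemma \ref{l:top}(ii), its Taylor coefficients satisfy
$$\xi(g_i)=i!\,T_\xi g(h)\notin\Z$$
for each $\xi\in\Xi$ of level $i$, since $p>i$. Corollary \ref{c:unif} now gives
$$\|\phi_2\|_{U^k(\ell(x))}=O(\eta),\qquad|\E_{\ell(x)}\phi_2\overline{\phi_1}|\leq\|\phi_2\overline{\phi_1}\|_{U^k(\ell(x))}=O(\eta),$$
with implied constants that do not depend on $\eta$. These bounds hold for all but $o(|V|)$ points $x$. The first gives $|\langle\phi_2,D\rangle|^{2^k}=O(\eta)$ by Proposition \ref{p:lines}. The second gives $\langle\phi_2,\phi_1\rangle=O(\eta)$, because the lines partition $V_a$. As $\eta$ is arbitrary, both inner products vanish.
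\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:main}}
Fix $\eta>0$. By Proposition \ref{p:weak}, there is $\phi\in\cN$ with $\|D-\phi\|_2\leq\eta$. Write $\phi=\phi_1+\phi_2$ as in Proposition \ref{p:low}. Then
$$\|\phi_2\|_2^2=\langle\phi_2,\phi-D\rangle\leq\eta\|\phi_2\|_2,$$
so $\|D-\phi_1\|_2\leq2\eta$. By \eqref{e:perp} and \eqref{e:dual},
$$\epsilon^{2^k}\leq\langle f,D\rangle=\langle f,D-\phi_1\rangle\leq2\eta.$$
This is false for small $\eta$. The sequence of counterexamples in Section \ref{s:limit} therefore does not exist, and Theorem \ref{t:main} is proved.\qed

\appendix

\section{Results from the literature}\label{s:A}

The first result is the main theorem of \cite{GTZ}. We have replaced the finite list of nilmanifolds in that paper by their product.

\begin{thm}[Inverse theorem on the integers]\label{t:GTZ}
For $m\geq2$ and $\eta>0$, there are a filtered nilmanifold $G/\Gamma$ of degree at most $m-1$ and constants $C,\delta>0$ with the following property. Let $b\colon\Z\to\C$ be supported on an interval of $N$ integers, with $|b|\leq1$ and
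$$\sum_{x\in\Z}\sum_{h\in\Z^m}\Delta_hb(x)\geq\eta N^{m+1}.$$
Then $|\sum_xb(x)\overline{F(g(x)\Gamma)}|\geq\delta N$ for some polynomial sequence $g\colon\Z\to G$ and some $F$ with $\|F\|_{\Lip}\leq C$.
\end{thm}

The second is the counting lemma of Green and Tao \cite[Theorem 1.11]{GTa}, in the periodic form \cite[Theorem 4.1]{CS}, for the linear forms $t_0+\omega\cdot t$. This system is translation invariant, so it has the flag property required in the corrected version of \cite{GTa}. Its Leibman group $G^{[k]}\subseteq G^{\{0,1\}^k}$ is generated by the elements $(y^{\theta(\omega)})_\omega$, where $i\geq1$, $y\in G_i$, and $\theta$ is a real polynomial of degree at most $i$.

\begin{thm}[Counting lemma for cubes]\label{t:count}
For every filtered nilmanifold $G/\Gamma$, every $k$ and every $\eta>0$, there is a finite set $\Xi$ of non-zero level characters with the following property. Let $g\colon\Z\to G$ be a $p$-periodic polynomial sequence whose Taylor coefficients satisfy
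\begin{equation}\label{e:irr}
\xi(g_i)\notin\Z\quad\text{for all $i$ and all $\xi\in\Xi$ of level $i$.}
\end{equation}
Then every Lipschitz function $\Phi$ on $(G/\Gamma)^{\{0,1\}^k}$ satisfies
$$\Bigl|\E_{(t_0,t)\in\F_p^{k+1}}\Phi\bigl((g(t_0+\omega\cdot t)\Gamma)_\omega\bigr)-\int\Phi\Bigr|\leq\eta\|\Phi\|_{\Lip}.$$
The integral is with respect to the $G^{[k]}$-invariant probability measure on the $G^{[k]}$-orbit of $(g(0)\Gamma)_\omega$.
\end{thm}

\begin{coro}\label{c:unif}
For every filtered nilmanifold $G/\Gamma$, every $k$ and every $\eta>0$, there is a finite set $\Xi$ of non-zero level characters with the following property. If $g\colon\Z\to G$ is a $p$-periodic polynomial sequence satisfying \eqref{e:irr}, and $F$ has mean zero on every $G_k$-orbit in $G/\Gamma$, then
$$\|F(g(\cdot)\Gamma)\|_{U^k(\F_p)}\leq\eta\|F\|_{\Lip}.$$
\end{coro}
\begin{proof}
Apply Theorem \ref{t:count}, with a smaller $\eta$, to $\Phi((y_\omega)_\omega):=\prod_\omega\cC^{|\omega|}F(y_\omega)$. Taking $\theta=\prod_i(1-\omega_i)$ shows that the measure is invariant under $G_k$ acting on the coordinate $\omega=0$ alone. The function $\Phi$ has mean zero on each orbit of this action, and these orbits are compact. So $\int\Phi=0$.
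\end{proof}

\section{Periodization of nilsequences}\label{s:B}

The following construction is due to Manners \cite{Man} in one variable. A version in several variables also appears in \cite[Appendix B]{SunC}.

\begin{prop}\label{p:per}
Let $G/\Gamma$ be a filtered nilmanifold of degree at most $m$, where $m\geq1$, and let $n\geq1$. There is a filtered nilmanifold $G'/\Gamma'$ of degree at most $m$ with the following property. For every smooth compactly supported $\rho\colon\R^n\to\R$, every prime $p$, every polynomial sequence $g\colon\Z^n\to G$ and every Lipschitz function $F$ on $G/\Gamma$,
\begin{equation}\label{e:per}
\iota(x)\mapsto\sum_{y\in\Z^n}\rho(x/p+y)\,F(g(x+py)\Gamma)
\end{equation}
is a $p$-periodic nilsequence on $G'/\Gamma'$, with Lipschitz norm $O(\|F\|_{\Lip})$. The implied constant depends only on $G/\Gamma$, $n$ and $\rho$.
\end{prop}
\begin{proof}
For $j\geq0$, let $\fp_j$ be the space of polynomial maps $\sum_\alpha x^\alpha X_\alpha$ on $\R^n$ with $X_\alpha\in\fg_{j+|\alpha|}$. Under the pointwise bracket, $[\fp_i,\fp_j]\subseteq\fp_{i+j}$. Partial derivatives send $\fp_j$ into $\fp_{j+1}$, and $\fp_{m+1}=0$. Let $\cP_j:=\exp\fp_j$, a simply connected nilpotent Lie group of maps $\R^n\to G$.

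Let $\Lambda$ be the group of $P\in\cP_0$ with $P(\Z^n)\subseteq\Gamma$. It is discrete, because $P$ is determined by its values on a fixed finite grid. The group $\Lambda\cap\cP_j$ contains the maps $x\mapsto\gamma^{x^\alpha}$ with $\gamma\in\Gamma\cap G_{j+|\alpha|}$, whose logarithms span $\fp_j$. So it is cocompact in $\cP_j$ by Mal'cev's criterion \cite[Chapter II]{Rag}.

Form the group $\tilde G:=\cP_0\rtimes\R^n$, with the law
$$(P,t)(P',t'):=\bigl(P(\cdot+t')P',\,t+t'\bigr),$$
and its subgroup $\tilde\Gamma:=\Lambda\rtimes\Z^n$. Put
$$G'=G'_0=G'_1:=\cP_1\rtimes\R^n,\qquad G'_j:=\cP_j\ \ (j\geq2),\qquad\Gamma':=G'\cap\tilde\Gamma.$$
By the properties above, $G'$ is normal in $\tilde G$, and $G'/\Gamma'$ is a filtered nilmanifold of degree at most $m$. The function
$$\tilde F(P,t):=\sum_{y\in\Z^n}\rho(t+y)F(P(y)\Gamma)$$
is invariant under right multiplication by $\tilde\Gamma$. On each compact subset of $\tilde G$ only boundedly many terms occur, so its Lipschitz norm there is $O(\|F\|_{\Lip})$.

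By \eqref{e:log}, the map $g(p\,\cdot)$ extends to an element of $\cP_0$. Write this element as $\kappa\gamma$, where $\gamma\in\Lambda$ and $\kappa$ lies in a compact set depending only on $G/\Gamma$ and $n$. Define
$$g'(x):=(\gamma,0)(1,x/p)(\gamma,0)^{-1},\qquad F'(z\Gamma'):=\tilde F\bigl((\kappa,0)z\bigr).$$
Then $g'$ is a homomorphism $\Z^n\to G'$ which sends $p\Z^n$ into $\Gamma'$. In particular it is a $p$-periodic polynomial sequence. Finally,
$$F'(g'(x)\Gamma')=\tilde F\bigl((\kappa\gamma,0)(1,x/p)\bigr)=\tilde F\bigl(g(x+p\,\cdot),\,x/p\bigr),$$
which is \eqref{e:per}.
\end{proof}

This yields the known extension of Theorem \ref{t:GTZ} to $\F_p^n$.

\begin{coro}\label{c:flat}
For $n\geq1$, $m\geq2$ and $\eta>0$, there are a filtered nilmanifold and constants $C,\delta>0$ with the following property. If $p$ is prime and $b\colon\F_p^n\to\C$ satisfies $|b|\leq1$ and $\|b\|_{U^m(\F_p^n)}\geq\eta$, then $\E\,b\overline\phi\geq\delta$ for some $p$-periodic nilsequence $\phi$ on this nilmanifold with Lipschitz norm at most $C$.
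\end{coro}
\begin{proof}
Implied constants may depend on $n$, $m$ and $\eta$. Choose finitely many smooth functions $\R^n\to[0,1]$, each supported in a cube of side $1/3$, whose integer translates together sum to $1$. By the triangle inequality, one of them, say $\rho$, has the property that
$$b_\rho(\iota(x)):=b(\iota(x))\sum_{y\in\Z^n}\rho(x/p+y)$$
satisfies $\|b_\rho\|_{U^m(\F_p^n)}\gg1$.

Let $A:=\{x\in\Z^n\colon\rho(x/p)\neq0\}$ and $L(x):=\sum_jp^{j-1}x_j$. A vector $y\in A+A-A-A$ has coordinates of modulus less than $p$. So the conditions $y=0$, $\iota(y)=0$ and $L(y)=0$ are equivalent. It follows that $\iota$ and $L$ are injective on $A$, and that they match the cubes in $\iota(A)$ with the cubes in $L(A)$.

Define $b'(L(x)):=\rho(x/p)b(\iota(x))$ for $x\in A$, and put $b'=0$ elsewhere on $\Z$. Then $b'$ is supported on an interval of $N=p^n$ integers, and $\sum_{x,h}\Delta_hb'(x)\gg N^{m+1}$. Theorem \ref{t:GTZ} gives
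$$\Bigl|\sum_{x\in\Z^n}b(\iota(x))\,\rho(x/p)\,\overline{F(g(L(x))\Gamma)}\Bigr|\gg p^n.$$
Apply Proposition \ref{p:per} to the polynomial sequence $g\circ L$, and multiply the result by a suitable constant of modulus one.
\end{proof}

\end{document}
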